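# Kazhdan Groups of Circle Homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Navas proved that a group of circle diffeomorphisms with Kazhdan's property (T) is finite if the derivatives are Hölder continuous with exponent above 1/2. The same conclusion is known for exponent 1/2, and it is easy for derivatives of bounded variation. We prove it when the logarithms of the derivatives have bounded quadratic variation, which is weaker than each of these conditions. More generally, we prove it for bi-Lipschitz maps whose log-derivatives lie in $H^\sigma$ for every $\sigma<1/2$. No single exponent $\sigma<1/2$ places any restriction on a finitely generated group of circle homeomorphisms. We also obtain lower bounds for the dimensions of singular sets and of invariant sets.

**Contents**

1. Introduction
2. Cross ratio energy
3. Fixed points and free actions
4. Proofs of the theorems
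5. Three examples
6. Appendix

## 1. Introduction

A countable group $\Gamma$ has *property (T)*, or is a *Kazhdan group*, if every action of $\Gamma$ by affine isometries on a real Hilbert space has a fixed point. Such a group is finitely generated. A well-known question asks whether an infinite Kazhdan group can act faithfully on $S^1=\mathbb R/\mathbb Z$, and how much regularity of the action rules this out (see [2], [12], [13]).

All homeomorphisms below preserve orientation. We call $g$ *$L$-bi-Lipschitz* if it is absolutely continuous and $1/L\le g'\le L$ almost everywhere. A condition on $\log g'$ is understood to hold after a change on a null set.

Improving a result of Reznikov [14], Navas [11] proved the following.

**Theorem A.** *A Kazhdan group of $C^{1+\alpha}$ diffeomorphisms of $S^1$ is finite if $\alpha>1/2$.*

Say that $\Gamma$ has *property $F_{L^p}$* if every action of $\Gamma$ by affine isometries on a real $L^p$ space has a fixed point. Fisher and Margulis observed that every Kazhdan group has $F_{L^p}$ for some $p>2$. Navas' proof then works for $\alpha>1/p$, and in particular for $\alpha=1/2$ (see [1], [12]). Piecewise smooth actions were treated by Cornulier [4] and by Lodha, Matte Bon and Triestino [10], who also allow a countable closed set of singular points.

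There is a second criterion, of a different kind.

**Theorem B.** *A Kazhdan group of bi-Lipschitz homeomorphisms of $S^1$ is finite if $\log g'$ has bounded variation for every element $g$.*

We regard Theorem B as folklore and recall its short proof in the appendix. Neither hypothesis implies the other. Both imply that $\log g'$ has bounded quadratic variation.

**Definition.** Let $\phi$ be a function on $S^1$, viewed as a periodic function on $\mathbb R$. It has *bounded $p$-variation* if the sums
$$\sum_i|\phi(x_{i+1})-\phi(x_i)|^p$$
are bounded over all partitions of $[0,2]$. For $p=2$ we speak of *bounded quadratic variation*. It has *bounded Zygmund variation* if the same holds for
$$\sum_i\Big|\phi(x_i)+\phi(x_{i+1})-2\phi\Big(\frac{x_i+x_{i+1}}2\Big)\Big|.$$

Hu and Sullivan [9] used the last two conditions together to control cross ratio distortion in Denjoy's theorem. For our question either one is enough.

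**Theorem C.** *A Kazhdan group $\Gamma$ of bi-Lipschitz homeomorphisms of $S^1$ is finite if $\log g'$ has bounded quadratic variation for every $g\in\Gamma$. The same holds with bounded $p$-variation for any $p\ge2$ such that $\Gamma$ has $F_{L^p}$. In particular it holds for some $p>2$ depending only on the abstract group $\Gamma$.*

**Definition.** Put
$$\omega_p(\phi,t)=\int_{S^1}|\phi(x+t)-\phi(x)|^p\,dx .$$
For $0<\sigma<1$, a bounded function $\phi$ lies in the Sobolev space $H^\sigma$ if $\int_0^{1/2}\omega_2(\phi,t)\,t^{-1-2\sigma}dt<\infty$. Equivalently, $\sum|n|^{2\sigma}|\hat\phi(n)|^2<\infty$.

The *upper box dimension* $\dim Z$ of $Z\subset S^1$ is the infimum of the numbers $\delta\geq0$ for which the $t$-neighborhood of $Z$ has measure $O(t^{1-\delta})$.

**Theorem D.** *Let $\Gamma$ be a Kazhdan group with a finite symmetric generating set $S$. There is $\eta>0$ with the following property. Suppose $\Gamma$ acts on $S^1$, and each $g\in S$ is $L$-bi-Lipschitz with $\log g'\in H^\sigma$, where $0<\sigma<1/2$ and*
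$$(1-2\sigma)\log L\le\eta .$$
*Then the action has finite image.*

*In particular, a bi-Lipschitz action has finite image if for each $g\in S$ one of the following holds:*

1. *$\log g'\in H^\sigma$ for every $\sigma<1/2$;*
2. *$\log g'$ has bounded Zygmund variation;*
3. *there is a closed set $Z$ with $\dim Z=0$ such that $\log g'$ is $1/2$-Hölder, with a uniform constant, on each component of $S^1\setminus Z$.*

*In 3 it is enough that $\dim Z<1$ and $\dim Z\cdot\log L<\eta$.*

Theorem D is as far as regularity can help in the Sobolev scale. For any fixed $\sigma<1/2$, every finitely generated group of circle homeomorphisms has a faithful bi-Lipschitz action with log-derivatives in $H^\sigma$ (Example 3).

The last theorem gives information in every Hölder class. For $K=S^1$ it recovers Theorem A and its extension to $\alpha>1/p$.

**Theorem E.** *Let $\Gamma$ be an infinite Kazhdan group of $C^{1+\alpha}$ diffeomorphisms of $S^1$, $0<\alpha\le1$. Let $p\geq2$ be such that $\Gamma$ has $F_{L^p}$. Then every nonempty closed invariant set $K$ satisfies $\dim K>p\alpha$. In particular $\dim K>2\alpha$.*

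We do not decide the question for arbitrary homeomorphisms, or for arbitrary $C^1$ diffeomorphisms.

Navas' proof has two steps. First, cross ratio distortion defines a cocycle in $L^2$ of the Liouville measure, and property (T) turns it into an invariant measure on pairs of points. Second, this measure is so close to the Liouville measure that the group behaves like a group of Möbius maps.

Both steps fail under our hypotheses (Examples 1 and 2). We keep Navas' cocycle but damp it near the diagonal. The resulting action is only almost isometric, and it has a fixed point by an argument of Fisher and Margulis [6]. The invariant measure obtained in this way may vanish on large sets. We therefore replace the second step by two further applications of property (T), one to a space with walls and one to the gaps of a limit set.

## 2. Cross ratio energy

In this section we bound a weighted integral of the cross ratio distortion of a single map.

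Let $X=\{(x,y)\in S^1\times S^1:x\ne y\}$. We identify $(x,y)$ with the open arc running from $x$ to $y$ in the positive direction. Put
$$d(x,y)=|\sin\pi(x-y)|,\qquad dm=\frac{\pi^2\,dx\,dy}{d(x,y)^2}.$$
This is the Liouville measure. The measure of a product of two disjoint intervals is the logarithm of a cross ratio of their endpoints.

Let $g$ be $L$-bi-Lipschitz. Since $\sin\pi t$ is increasing and concave on $[0,1/2]$,
$$L^{-1}d(x,y)\le d(gx,gy)\le L\,d(x,y).\tag{1}$$
The *cross ratio distortion* of $g$ is
$$c_g(x,y)=\log\frac{g'(x)\,g'(y)\,d(x,y)^2}{d(gx,gy)^2}.$$
It is defined almost everywhere, is symmetric, and satisfies $|c_g|\le4\log L$. For the diagonal action on $X$ we have
$$m(gA)=\int_Ae^{c_g}\,dm,\qquad c_{gh}=c_g\circ h+c_h.\tag{2}$$

**Definition.** For a closed set $K\subset S^1$, let $X_K$ be the set of $(x,y)\in X$ such that both open arcs $(x,y)$ and $(y,x)$ meet $K$. For $p\ge2$ and $0<s<1$, the *cross ratio energy* of $g$ on $K$ is
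$$E_{p,s}(g,K)=\int_{X_K}|c_g|^p\,d^{\,s}\,dm .$$
We omit $K$ when $K=S^1$, in which case $X_K=X$.

In the rest of this section $\phi=\log g'$. The letter $C$ denotes constants independent of $x$ and $t$.

**Lemma 1.** *For almost all $x\in S^1$ and $0<t\le1/2$,*
$$|c_g(x,x+t)|\le\frac{L^2}{t}\int_0^t\Big(|\phi(x+u)-\phi(x)|+|\phi(x+t-u)-\phi(x+t)|\Big)du+Ct^2 .$$

*Proof:* Let $a$ be the average of $g'$ over $[x,x+t]$. The image of this arc has length $at$. Hence
$$c_g(x,x+t)=\big(\phi(x)-\log a\big)+\big(\phi(x+t)-\log a\big)+r,$$
where
$$r=2\log\frac{\sin\pi t}{\pi t}-2\log\frac{\sin\pi at}{\pi at}.$$
For $t\le1/(2L)$, Taylor's formula gives $|r|\le Ct^2$. For larger $t$ the same bound holds, because all the other terms in the identity are bounded.

Both $a$ and the values of $g'$ lie in $[1/L,L]$. Therefore
$$|\phi(x)-\log a|\le L\,|g'(x)-a|\le\frac{L^2}t\int_0^t|\phi(x+u)-\phi(x)|\,du .$$
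The term at $x+t$ is estimated in the same way. ∎

**Prop. 1.** *If $\int_0^{1/2}\omega_p(\phi,t)\,t^{s-2}\,dt<\infty$, then $E_{p,s}(g)<\infty$.*

*Proof:* Lemma 1 and Jensen's inequality give
$$\int_{S^1}|c_g(x,x+t)|^p\,dx\le\frac Ct\int_0^t\omega_p(\phi,u)\,du+Ct^{2p}.$$
By symmetry, $E_{p,s}(g)$ is at most a constant times the integral of the left side against $t^{s-2}dt$ over $(0,1/2)$. Exchange the order of integration and use $\int_u^\infty t^{s-3}dt=u^{s-2}/(2-s)$. ∎

**Prop. 2.** *Let $g$ be bi-Lipschitz and let $0<s<1$.*

*(a) If $\phi$ has bounded $p$-variation, then $E_{p,s}(g)<\infty$.*

*(b) If $\phi\in H^{(1-s)/2}$, then $E_{2,s}(g)<\infty$.*

*(c) If $\phi$ has bounded Zygmund variation, then $\phi\in H^\sigma$ for all $\sigma<1/2$.*

*(d) Let $Z$ be closed with $\dim Z<s$. If $\phi$ is uniformly $1/2$-Hölder on the components of $S^1\setminus Z$, then $\phi\in H^{(1-s)/2}$.*

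*(e) If $g$ is a $C^{1+\alpha}$ diffeomorphism and $\dim K<p\alpha+s$, then $E_{p,s}(g,K)<\infty$.*

*Proof:* (a) Let $t\le1/2$ and $n=\lceil1/t\rceil$. Then $(n+1)t\le2$, and so
$$\omega_p(\phi,t)\le\int_0^t\sum_{j=0}^{n-1}|\phi(x+(j+1)t)-\phi(x+jt)|^p\,dx\le Ct .$$
Now Prop. 1 applies.

(b) This is Prop. 1 with $p=2$.

(c) Averaging over translated partitions of step $2t$, as in (a), gives
$$\int_{S^1}|\phi(x+t)+\phi(x-t)-2\phi(x)|\,dx\le Ct\qquad(t\le1/4).$$
Since $\phi$ is bounded, the same bound holds with the integrand squared. By Parseval's identity,
$$\sum_n\sin^4(\pi nt)\,|\hat\phi(n)|^2\le Ct.$$
Taking $t=2^{-k-2}$ we get
$$\sum_{2^k\le|n|<2^{k+1}}|\hat\phi(n)|^2\le C2^{-k}.$$
This implies the claim.

(d) Choose $\delta$ with $\dim Z<\delta<s$. The set of $x$ for which $[x,x+t]$ meets $Z$ has measure at most $Ct^{1-\delta}$. For the other $x$ we have $|\phi(x+t)-\phi(x)|^2\le Ct$. Thus $\omega_2(\phi,t)\le Ct^{1-\delta}$, which is integrable against $t^{s-2}dt$.

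(e) Choose $\delta$ with $\dim K<\delta<p\alpha+s$. By Lemma 1, $|c_g(x,x+t)|\le Ct^\alpha$. The set of $x$ with $(x,x+t)\in X_K$ has measure at most $Ct^{1-\delta}$. Since $X_K$ is symmetric,
$$E_{p,s}(g,K)\le C\int_0^{1/2}t^{p\alpha+s-\delta-1}\,dt<\infty .\qquad∎$$

## 3. Fixed points and free actions

This section collects known tools. We use the following facts about a Kazhdan group $\Gamma$ with a finite symmetric generating set $S$ (see [2]).

- Subgroups of finite index in $\Gamma$ are Kazhdan groups.
- Abelian quotients of $\Gamma$ are finite.
- There is a *Kazhdan constant* $\kappa>0$. This means that if an orthogonal representation has a vector $v\ne0$ with $\|gv-v\|\le\kappa\|v\|$ for all $g\in S$, then it has a nonzero invariant vector.

Part (a) of the next proposition for $p=2$, and part (b), are due to Fisher and Margulis ([6]; see also [1]). We include a proof by the rescaling method of Gromov and Shalom (see [16]).

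**Prop. 3.** *(a) If $\Gamma$ has $F_{L^p}$, there is $\epsilon>0$ such that every affine action of $\Gamma$ on a real $L^p$ space, in which the elements of $S$ are $(1+\epsilon)$-Lipschitz, has a fixed point.*

*(b) A Kazhdan group has $F_{L^p}$ for some $p>2$.*

*Proof:* Suppose that for each $n$ the group acts affinely, without a fixed point, on a Banach space $B_n$, and that the elements of $S$ are $(1+1/n)$-Lipschitz. Put
$$D(u)=\max_{g\in S}\|gu-u\|>0 .$$

There is $u_n\in B_n$ such that
$$\|v-u_n\|\le nD(u_n)\quad\Longrightarrow\quad D(v)\ge D(u_n)/2 .$$
Otherwise we could construct points $v_j$ with $\|v_{j+1}-v_j\|\le nD(v_j)$ and $D(v_{j+1})<D(v_j)/2$. They would converge to a fixed point.

Conjugating by a translation and a dilation, we may assume $u_n=0$ and $D(0)=1$. Then $\Gamma$ takes bounded sequences $(v_n)$, $v_n\in B_n$, to bounded sequences. So it acts affinely on the ultraproduct $B$ of the $B_n$ along a free ultrafilter. The generators and their inverses are 1-Lipschitz on $B$, so the action is isometric. Every point of $B$ is moved at least $1/2$ by some generator.

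An ultraproduct of $L^p$ spaces, with $p$ fixed, is an $L^p$ space [8]. This proves (a).

If (b) failed, we could take for $B_n$ an $L^{p_n}$ space with $p_n\downarrow2$. Clarkson's inequality
$$\|u+v\|^{p_n}+\|u-v\|^{p_n}\le2^{p_n-1}\big(\|u\|^{p_n}+\|v\|^{p_n}\big)$$
gives $\|u+v\|^2+\|u-v\|^2\le2\|u\|^2+2\|v\|^2$ in $B$. Replacing $u,v$ by $u+v,u-v$ gives the opposite inequality. So $B$ is a Hilbert space, which contradicts property (T). ∎

The next statement is a form of Hölder's theorem on free actions (see [7]).

**Prop. 4.** *Let a group $G$ act by increasing homeomorphisms on an open interval $U$, possibly $\mathbb R$. Let $K\subset U$ be a nonempty invariant set. Suppose that every element with a fixed point in $U$ fixes $K$ pointwise. Then the group of permutations of $K$ induced by $G$ embeds in $(\mathbb R,+)$.*

*Proof:* If $g$ and $h$ differ on $K$, then $g^{-1}h$ has no fixed point. So either $g<h$ everywhere or $g>h$ everywhere. This defines a total order on the induced group, invariant under multiplication on both sides.

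If $g>\mathrm{id}$ and $x\in K$, then $g^nx$ tends to the right end of $U$. Hence the order is Archimedean. By Hölder's theorem, an Archimedean ordered group embeds in $\mathbb R$. ∎

## 4. Proofs of the theorems

Theorems C, D and E all follow from one statement.

**Theorem 1.** *Let $\Gamma$ be a Kazhdan group with property $F_{L^p}$, $2\le p<\infty$, and let $S$ be a finite symmetric generating set. There is $\eta=\eta(\Gamma,S,p)>0$ with the following property.*

*Suppose $\Gamma$ acts on $S^1$, the elements of $S$ are $L$-bi-Lipschitz, and $K$ is a nonempty closed invariant set. Suppose that for some $0<s<1$,*
$$s\log L\le\eta\qquad\text{and}\qquad E_{p,s}(g,K)<\infty\quad\text{for all }g\in S.$$
*Then a subgroup of finite index in $\Gamma$ fixes $K$ pointwise.*

We take $\eta=\log(1+\min\{\epsilon,\kappa\})$, with $\epsilon$ and $\kappa$ as in Section 3. The hypotheses of Theorem 1 are in force until its proof is complete. In particular
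$$L^s\le1+\min\{\epsilon,\kappa\}.\tag{3}$$

**Prop. 5 (Invariant measure).** *There is a real function $\xi$ on $X_K$ with*
$$\|\xi\|^p:=\int_{X_K}|\xi|^p\,d^{\,s}\,dm<\infty$$
*such that the measure $\nu=|1+\xi|^p\,m$ on $X_K$ is $\Gamma$-invariant. For every $\delta>0$, the set $\{d\ge\delta\}$ has finite $\nu$-measure.*

*Proof:* The set $X_K$ is invariant. For a measurable function $u$ on $X_K$, considered up to null sets, put
$$T_gu=(u\circ g^{-1})\exp(c_{g^{-1}}/p).$$
By (2), this is a linear action of $\Gamma$, and $g_*(|u|^pm)=|T_gu|^pm$.

Let $B=L^p(X_K,d^{\,s}m)$. For $g\in S$ and $u\in B$, (1) gives
$$\|T_gu\|^p=\int_{X_K}|u|^p\,(d\circ g)^s\,dm\le L^s\|u\|^p .$$
Since $c_{g^{-1}}$ is bounded, $|T_g1-1|\le C|c_{g^{-1}}|$. So $T_g1-1\in B$ by the energy hypothesis.

Thus $\Gamma$ preserves the affine space $1+B$, and by (3) the elements of $S$ are $(1+\epsilon)$-Lipschitz on it. Prop. 3 gives a fixed point $1+\xi$, and the measure $\nu$ is then invariant. On $\{d\ge\delta\}$ the measure $m$ is finite and $\int|\xi|^pdm\le\delta^{-s}\|\xi\|^p$. This proves the last assertion. ∎

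**Definition.** Let $\tau\subset K$ be a set of three points. Its *limit set* $\Lambda(\tau)$ is the set of $q\in S^1$ such that every neighborhood of $q$ contains $g\tau$ for some $g\in\Gamma$.

The limit set is a closed invariant subset of $K$, possibly empty. Fix $\tau$, write $\Lambda=\Lambda(\tau)$, and let $r\le1/3$ be the least arc-length distance between two points of $\tau$.

For $q\in K$, let $W(q)\subset X$ be the set of arcs of length less than $r$ that contain $q$. The closure of such an arc contains at most one point of $\tau$. Hence the complementary open arc meets $K$, and $W(q)\subset X_K$.

The Liouville measure of $W(q)$ is infinite. We show that at points of $\Lambda$ its $\nu$-measure is uniformly bounded. The argument uses the principle that Kazhdan groups have bounded orbits on spaces with measured walls ([15], [3]).

**Prop. 6.** *There is $M<\infty$ such that $\nu(W(q))\le M$ for all $q\in\Lambda$.*

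*Proof:* For a three-point set $\tau'$, let $A(\tau')\subset X_K$ be the set of arcs containing at least two points of $\tau'$. Then $gA(\tau)=A(g\tau)$.

Fix $g$. A sufficiently short arc belongs to neither $A(\tau)$ nor $A(g\tau)$. An arc with a sufficiently short complement belongs to both. So the symmetric difference $A(\tau)\,\triangle\,A(g\tau)$ lies in some set $\{d\ge\delta\}$, and has finite $\nu$-measure.

Therefore the action $u\mapsto u\circ g^{-1}$ preserves the affine Hilbert space $1_{A(\tau)}+L^2(\nu)$. This action is isometric because $\nu$ is invariant. It has a fixed point by property (T), so its orbits are bounded:
$$M:=\sup_{g\in\Gamma}\nu\big(A(\tau)\,\triangle\,A(g\tau)\big)<\infty .$$

Let $q\in\Lambda$, and choose $g_n$ such that all three points of $g_n\tau$ tend to $q$. Each arc in $W(q)$ belongs to $A(g_n\tau)\setminus A(\tau)$ for all large $n$. By Fatou's lemma, $\nu(W(q))\le M$. ∎

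So at most scales around a point of $\Lambda$, the measure $\nu$ is much smaller than $m$. This forces $\xi$ to be large there, and so limits the size of $\Lambda$. A *gap* of $\Lambda$ is a component of its complement.

**Prop. 7.** *The set $\Lambda$ has Lebesgue measure zero, and its gaps $J$ satisfy $\sum_J|J|^s<\infty$.*

*Proof:* Fix $k_0$ with $3\cdot2^{-k_0}<r$. We consider only closed dyadic intervals
$$I=[j2^{-k},(j+1)2^{-k}]$$
that meet $\Lambda$ and have generation $k\ge k_0$. Let $N_k$ be the number of these intervals of generation $k$.

Let $Q_I$ be the set of arcs $(x,y)$ with $x$ interior to the dyadic interval of the same generation just before $I$, and $y$ interior to the one just after $I$. These arcs contain $I$, and their lengths lie between $|I|$ and $3|I|$. It follows that:

- $Q_I\subset W(q)$ for every $q\in I\cap\Lambda$;
- $m(Q_I)\ge1/9$, and $d\ge|I|$ on $Q_I$;
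- an arc belongs to at most two of the sets $Q_I$, since it belongs to at most one in each generation and its length allows at most two generations.

Put $a=2^{-p}/9$. Call $I$ *light* if $\nu(Q_I)\le2^{-p}m(Q_I)$. For a light interval, Minkowski's inequality gives
$$\Big(\int_{Q_I}|\xi|^p\,dm\Big)^{1/p}\ge m(Q_I)^{1/p}-\nu(Q_I)^{1/p}\ge\tfrac12\,m(Q_I)^{1/p}.$$
Hence $\int_{Q_I}|\xi|^pd^{\,s}dm\ge a|I|^s$. If $N'_k$ is the number of light intervals of generation $k$, then
$$\sum_kN'_k\,2^{-ks}\le\frac2a\,\|\xi\|^p<\infty .\tag{4}$$

An interval that is not light has $\nu(Q_I)>a$. Fix an integer $n\ge2M/a$. Given $I$ of generation $k$, choose $q\in I\cap\Lambda$ and dyadic intervals
$$I=I_k\supset I_{k+1}\supset\dots\supset I_{k+n}\ni q$$
of successive generations. By Prop. 6,
$$\sum_{i=k}^{k+n}\nu(Q_{I_i})\le2\nu(W(q))\le2M .$$
So at least one of these $n+1$ intervals is light.

Different intervals $I$ of generation $k$ give different light intervals. Hence $N_k\le N'_k+\dots+N'_{k+n}$, and (4) yields
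$$\sum_kN_k\,2^{-ks}<\infty .\tag{5}$$

Since $s<1$, (5) implies $N_k2^{-k}\to0$. So $\Lambda$ has measure zero.

The left endpoints of the gaps longer than $2^{-k}$ belong to $\Lambda$ and are more than $2^{-k}$ apart. So, when $\Lambda$ is nonempty, at most $N_k$ gaps have length in $(2^{-k},2^{1-k}]$. Now (5) gives $\sum|J|^s<\infty$. ∎

Let $F$ be the set of points of $K$ with finite $\Gamma$-orbit.

**Prop. 8.** *For every three-point set $\tau\subset K$ we have $\Lambda(\tau)\subset\overline F$.*

*Proof:* This is clear if $\Lambda$ is finite, so assume it is infinite. Then every gap $J=(x,y)$ has distinct endpoints. Let $\mathcal O$ be a $\Gamma$-orbit of gaps, and put $v(J)=d(x,y)^{s/2}$.

By Prop. 7, $v$ is a nonzero vector of $\ell^2(\mathcal O)$. For $g\in S$, (1) and (3) give
$$|v(gJ)-v(J)|\le(L^{s/2}-1)\,v(J)\le\kappa\,v(J).$$
So the permutation representation on $\ell^2(\mathcal O)$ has a nonzero invariant vector. Such a vector is constant, and hence $\mathcal O$ is finite.

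Thus all endpoints of gaps belong to $F$. They are dense in $\Lambda$, because $\Lambda$ has empty interior. ∎

**Corollary 1.** *Suppose $g\in\Gamma$ has a fixed point, and let $J$ be a component of $S^1\setminus\mathrm{Fix}(g)$ that meets $K$. Then the endpoints of $J$ belong to $\overline F$.*

*Proof:* Take $x\in J\cap K$ and $\tau=\{x,gx,g^2x\}$. The sets $g^n\tau$ tend to one end of $J$ as $n\to+\infty$, and to the other end as $n\to-\infty$. So the endpoints lie in $\Lambda(\tau)$. ∎

**Proof of Theorem 1:** We first show that $F\ne\emptyset$. Suppose $F$ is empty. By Corollary 1, every element with a fixed point fixes $K$ pointwise.

Let $G$ be the group of all lifts to $\mathbb R$ of the homeomorphisms in the action, and let $\tilde K\subset\mathbb R$ be the preimage of $K$. Suppose $\tilde g\in G$ has a fixed point. Then $|\tilde gx-x|<1$ for all $x$, and $\tilde gx-x\in\mathbb Z$ for $x\in\tilde K$. So $\tilde g$ fixes $\tilde K$ pointwise.

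By Prop. 4, $G$ induces an abelian group on $\tilde K$. Hence $\Gamma$ induces an abelian group on $K$. By property (T) this group is finite, contrary to $F=\emptyset$.

Now let $\Gamma_0$ be the stabilizer of a point of $F$. It has finite index, so it is a Kazhdan group. Let $Z$ be its set of common fixed points, which is closed and nonempty. A finite orbit of a group of increasing maps of an interval is a single point. So $F\subset Z$, and hence $\overline F\subset Z$.

Suppose a component $U$ of $S^1\setminus Z$ meets $K$. If some $g\in\Gamma_0$ fixed a point of $U$ and moved a point $x\in K\cap U$, then the component of $S^1\setminus\mathrm{Fix}(g)$ containing $x$ would have an endpoint in $U$. By Corollary 1 this endpoint would lie in $Z$, which is impossible.

So Prop. 4 applies to $\Gamma_0$, $U$ and $K\cap U$. The group induced on $K\cap U$ embeds in $\mathbb R$, and it is therefore trivial by property (T). This means $K\cap U\subset Z$, a contradiction. Hence $K\subset Z$. ∎

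**Proof of Theorem C:** Let $p\geq2$ be such that $\Gamma$ has $F_{L^p}$. The value $p=2$ is always allowed, and some $p>2$ is allowed by Prop. 3(b). Let $L$ be a bi-Lipschitz constant for a finite symmetric generating set, and choose $s\in(0,1)$ with $s\log L\le\eta$. By Prop. 2(a), the generators have finite energy $E_{p,s}$. Apply Theorem 1 with $K=S^1$. ∎

**Proof of Theorem D:** For the first assertion, apply Prop. 2(b) and Theorem 1 with $p=2$, $s=1-2\sigma$ and $K=S^1$.

For the others, choose $s\in(0,1)$ with $s\log L\le\eta$, and with $s>\dim Z$ for each of the finitely many sets $Z$ that occur. By Prop. 2(c) and (d), every generator has $\log g'\in H^{(1-s)/2}$. So the first assertion applies. ∎

**Proof of Theorem E:** Suppose $\dim K\le p\alpha$. By Prop. 2(e), $E_{p,s}(g,K)<\infty$ for all $g\in\Gamma$ and all $s\in(0,1)$. By Theorem 1, a subgroup $\Gamma_0$ of finite index fixes a point.

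Cutting the circle at this point makes $\Gamma_0$ a nontrivial finitely generated group of increasing $C^1$ diffeomorphisms of $[0,1]$. By Thurston's stability theorem [17], every such group maps onto $\mathbb Z$. This contradicts property (T). ∎

## 5. Three examples

The first two examples show why the proofs of Theorems A and B do not reach Theorem C. The third shows why Theorem D needs a relation between $\sigma$ and $L$.

**Example 1.** Choose a continuous function $\phi$ on $S^1$ with
$$\phi(x)=\frac{\operatorname{sign}x}{\log\log(1/|x|)}$$
near $0$. Away from $0$, let $\phi$ be $1/2$-Hölder and of unbounded variation, and arrange that $\int e^\phi=1$. Let $g$ be a $C^1$ diffeomorphism with $\log g'=\phi$. Since $\phi$ is monotone near $0$, it has bounded quadratic variation.

For small $r$, put $\delta=1/\log\log(1/r)$ and consider the box
$$-r\le x\le-r/2,\qquad 2r\le y\le4r .$$
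Its Liouville measure is at least $1/25$. On this box $\phi(x)+\phi(y)=o(\delta)$. The logarithm of the average of $g'$ over $[x,y]$ is
$$\frac{y+x}{y-x}\,\delta+o(\delta),\qquad\text{where}\quad\frac{y+x}{y-x}\ge\frac13 .$$
So $|c_g|\ge\delta/2$ on the box when $r$ is small.

Summing over $r=2^{-k}$, we find that $\int|c_g|^pdm=\infty$ for every finite $p$. Thus the undamped cocycle lies in no $L^p$ space with $p<\infty$.

**Example 2.** Let $U$ be an arc between the two fixed points of a hyperbolic Möbius map, and let $V$ be the complementary arc. Let $g$ equal this Möbius map on $U$ and the identity on $V$.

Then $g$ preserves $|1+\xi|^pm$, where $\xi=-1$ on $(U\times V)\cup(V\times U)$ and $\xi=0$ elsewhere. We have $\int|\xi|^pd^{\,s}dm<\infty$ for every $s>0$, but not for $s=0$.

So a measure as in Prop. 5 can be preserved by a nontrivial map with a whole interval of fixed points. It does not force the action to resemble a Möbius action.

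**Example 3.** Let $\Gamma$ be any group of circle homeomorphisms with a finite symmetric generating set $S$, and let $0<\sigma<1/2$. We construct a faithful bi-Lipschitz action of $\Gamma$ with all log-derivatives in $H^\sigma$. We use Denjoy's blow-up of orbits, with weights exponential in the word length as in [5].

Take a dense sequence $x_1,x_2,\dots$ in $S^1$, and let $O$ be the union of its orbits. For $x\in O$ put
$$n(x)=\min\{i+|g|:\ x=gx_i\},$$
where $|g|$ is the word length. Then $|n(gx)-n(x)|\le1$ for $g\in S$. At most $A^n$ points have $n(x)\le n$, where $A=2(|S|+1)$.

Put $s=1-2\sigma$ and define $L$ by $L^s=2A$. Choose $\delta<s$ with $L^\delta>A$. Let $w(x)=cL^{-n(x)}$, with $c$ chosen so that $\sum w(x)=1$. Then $\sum w(x)^\delta<\infty$.

Viewing $O$ as a subset of $[0,1)$, put
$$J_x=\Big(\sum_{y<x}w(y),\ \sum_{y\le x}w(y)\Big).$$
These intervals are disjoint, have total length one, and are in the same cyclic order as the points of $O$.

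Let $\hat g$ map each $J_x$ affinely onto $J_{gx}$, preserving orientation. It extends to a circle homeomorphism. It is absolutely continuous, because it is affine on each $J_x$ and preserves the null complement of their union. The action $g\mapsto\hat g$ is faithful because $O$ is dense, and the generators are $L$-bi-Lipschitz.

For each $g$, the function $\log\hat g'$ is bounded, and it is constant on each $J_x$. Hence
$$\omega_2(\log\hat g',t)\le C\sum_x\min\{t,w(x)\}\le Ct^{1-\delta}\sum_xw(x)^\delta .$$
Since $\delta<s$, this gives $\log\hat g'\in H^\sigma$.

Here $(1-2\sigma)\log L=\log(4|S|+4)$. So Theorem D with $\log(4|S|+4)$ in place of $\eta$ would be equivalent to the same assertion for arbitrary actions by homeomorphisms.

## 6. Appendix

We recall the direct proof of Theorem B. It is not used above.

Let $\mu_g$ be the distributional derivative of $\log g'$, which is a finite signed measure. The chain rule gives
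$$\operatorname{var}\log(gh^{-1})'=\|\mu_g-\mu_h\|,$$
where the norm is total variation. The countably many measures $\mu_g$ lie in a common $L^1$ space, and the distance in $L^1$ is the square of a Hilbert space distance. So $g\mapsto\operatorname{var}\log g'$ is conditionally of negative type. On a Kazhdan group every such function is bounded [2].

Since $\int g'=1$, the group is then uniformly bi-Lipschitz. Its closure is compact, so it is conjugate to a group of rotations [7]. It is therefore abelian, and hence finite.

This argument depends on total variation being an $L^1$ norm. Quadratic variation is a supremum of Hilbert seminorms over all partitions, and the argument does not apply to it.
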